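\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Ft}{\widetilde{\mathcal F}}
\newcommand{\Tt}{\widetilde{\mathcal T}}
\newcommand{\Pc}{\mathcal P}
\newcommand{\sg}{\mathbf s}
\newcommand{\ch}{\operatorname{ch}_q}
\newcommand{\res}{\operatorname{res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Lc}{\operatorname{Lc}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Counting all form factors of the RSG model]
{Counting all form factors of the restricted sine-Gordon model in the repulsive regime}
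\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the solutions of exponential growth to the form factor axioms of the restricted sine-Gordon model for the minimal series $(p,p')$ with $p<p'<2p$, unitary or not. No integral representation is assumed. The minimal $n$-particle form factors form a free module over the symmetric polynomials, with a basis labelled by restricted paths. Each of them extends to a full tower, and the truncated character of the space of towers is expressed through Virasoro characters. For $p'=p+1$ this proves the assumptions under which Jimbo, Miwa and Takeyama obtained their count.
\end{abstract}
\maketitle

\section{Introduction}

A massive integrable perturbation of a conformal field theory is expected to have as many local fields as the conformal theory. In the bootstrap approach \cite{Sbk} a local field is a solution of a system of functional equations, so the expectation concerns the character of a solution space. For scalar $S$ matrices the equations reduce to recursions for symmetric polynomials, and the count can be made directly \cite{CM,Kou,DN}. For the sine-Gordon (SG) model and its restrictions (RSG) \cite{RS}, what has been counted is the set of solutions given by an integral formula \cite{Sm,BBS,JMT,JMS}. Recent work such as \cite{KS} also proceeds by constructing solutions. We know of no proof that the integrals exhaust the solutions. Our purpose is to count the solutions themselves, for all restricted models without breathers.

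Our starting point is the work of Jimbo, Miwa and Takeyama \cite{JMT}. A form factor in the sector of weight $m$ is a tower of functions $f_n(\beta_1,\dots,\beta_n)$, where $n=m+2l$. The first nonzero member of a tower has no kinematic poles, and such a function is called minimal. Let $R_n$ be the ring of symmetric polynomials in $z_j=e^{\beta_j}$. For an integer coupling $\xi=p$, which corresponds to the unitary series $(p,p+1)$, they define a quotient $M^{(p)}_{n,l}$ of a space of polynomials, the minimal deformed cycles. Their main theorem says that $M^{(p)}_{n,l}$ is free over $R_n$ and
\begin{equation}\label{old}
\ch M^{(p)}_{n,l}=K^{(p-2)}_{m,(1^n)}(q)/(q)_n,\qquad (q)_n=\prod_{j=1}^n(1-q^j),
\end{equation}
where the numerator is the restricted Kostka polynomial. To read this as a count of local fields, they assume that
\begin{enumerate}
\item every solution is the hypergeometric integral of a deformed cycle;
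\item minimal form factors come from minimal cycles;
\item the null cycles used to define $M^{(p)}_{n,l}$ are the only ones;
\item every minimal form factor extends to a tower.
\end{enumerate}
At the level of cycles, (4) was treated in \cite{JMMT}, where (1) is restated as a conjecture. The analog of (3) for the $SU(2)$-invariant Thirring model is a theorem of Tarasov \cite{T}.

We remove the four assumptions and the restriction to the unitary series. Let $p,p'$ be coprime, $3\le p<p'<2p$, and $\xi=p/(p'-p)$. With the usual $q$-binomial symbols, set
\begin{equation}\label{K}
\begin{aligned}
K_{m,n}(q)&=\qbin{n}{(n-m)/2}-\qbin{n}{(n-m-2)/2}\qquad(m\in\Z),\\
K^{(p,p')}_{m,n}(q)&=\sum_{j\in\Z}q^{(p'-p)(pj^2+(m+1)j)}K_{m+2pj,n}(q).
\end{aligned}
\end{equation}
The second polynomial is of Forrester--Baxter type \cite{FB}. For $p'=p+1$ it equals $K^{(p-2)}_{m,(1^n)}(q)$ \cite[(6.8)]{SS}. Let $\F_n$ be the space of all minimal $n$-particle solutions, truncated by a condition on the growth as $\beta_1\to-\infty$ which depends on an integer $L\ge0$. We prove that $\F_n$ is free over $R_n$ and
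\begin{equation}\label{new}
\ch\F_n=q^{\Delta(n)}\frac{K^{(p,p')}_{m,n}(q)}{(q)_n},\qquad
\Delta(n)=\frac{n^2}4-\frac{Ln}2+\frac{m(m+2)}{4\xi}.
\end{equation}
Every element of $\F_n$ extends to a tower with the same truncation. For the space $\T$ of towers this gives
\begin{equation}\label{vir}
\ch\T=\sum_{s=1}^{p'-1}\chi_{m+1,s}(q)\,\chi_{1,s}(q^{-1};L),
\end{equation}
in terms of the $(p,p')$ Virasoro characters and their finitizations. For $p'=p+1$ the hypergeometric integral is an isomorphism from $M^{(p)}_{n,l}$ onto $\F_n$.

We also find the leading exponents of all minimal solutions in the region $|z_1|\ll\dots\ll|z_n|$. For $L=0$ they are exactly the labels of the monomial basis of the Virasoro module $(m+1,1)$ constructed by Feigin, Jimbo, Miwa, Mukhin and Takeyama \cite{FJMMT} from the $(2,1)$ primary field.

As in \cite{JMT}, the proof combines two estimates, but here both are analytic. The estimate from above constrains the leading exponent of an arbitrary solution. It rests on a two-particle vanishing lemma, proved by a positivity argument of the kind familiar from Riemann--Hilbert problems \cite{Z}. The estimate from below uses the integrals of \cite{JMT} at generic $\xi$ and passes to the limit. The two estimates agree for the SG model, and the RSG model is then reached by projection.

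For $p'>p+1$ our solutions are limits in $\xi$ of hypergeometric integrals, and we do not decide whether the integrals at the given $\xi$ suffice. We do not construct a Virasoro action on $\T$.

The text is arranged as follows. Section \ref{sec:ff} gives the axioms and the main result, Theorem \ref{thm:main}. The two estimates occupy Sections \ref{sec:above} and \ref{sec:below}, and are combined in Section \ref{sec:proof}. Formula \eqref{vir} is Theorem \ref{thm:vir}. Appendix \ref{app} lists the properties of two special functions.

\section{Form factors of the restricted sine-Gordon model}\label{sec:ff}

\subsection{Paths and the space of states}\label{subsec:paths}
Fix $p,p'$ as above and integers $0\le m\le p-2$, $L\ge0$. We write $n=m+2l$ and
\[
t=\frac{p'}p,\quad \kappa=\frac1\xi=t-1\in(0,1),\quad \epsilon=e^{-\pi i\kappa},\quad
h_{r,s}=\frac{(rt-s)^2-(t-1)^2}{4t}.
\]
Let $V=\C v_+\oplus\C v_-$, and give $V^{\otimes n}$ the bilinear form $(\,,)$ for which the standard basis is orthonormal. Put
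\[
\sg=v_-\otimes v_+-\epsilon\,v_+\otimes v_-,\qquad
Tv=\epsilon v-\epsilon^{-1}(\sg,v)\sg\quad(v\in V\otimes V).
\]
Let $T_j$ act as $T$ on the factors $j,j+1$. These operators are symmetric, and they satisfy the braid relations and $(T_j-\epsilon)(T_j+\epsilon^{-1})=0$.

Let $\Omega_n\subset V^{\otimes n}$ be spanned by the vectors obtained from $v_+^{\otimes m}$ by inserting $\sg$ at arbitrary places $l$ times in succession. This is the standard module of the Temperley--Lieb algebra. It varies holomorphically with $\epsilon$. For generic $\epsilon$ it consists of all vectors of weight $m$ killed by $E=\sum_j\sigma^+_j\epsilon^{\sigma^z_{j+1}+\dots+\sigma^z_n}$. The RSG space of states $\Omega^{(p)}_n$ is the quotient of $\Omega_n$ by the radical of the form. Let $\Pc:\Omega_n\to\Omega^{(p)}_n$ be the projection. The maps $T_j$ and $v\mapsto v\otimes\sg$ descend to these quotients.

Define $\Pi(v_\pm\otimes w)=\epsilon^{\mp(m+2)/2}w\otimes v_\pm$. On $\Omega_n$ we have
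\begin{equation}\label{Pi}
\Pi=\epsilon^{n/2-2}\,T_{n-1}^{-1}\cdots T_1^{-1}.
\end{equation}
Indeed, if $v=v'\otimes v_++v''\otimes v_-$ and $Ev=0$, then $v''=-\epsilon Ev'$, and
\begin{align*}
T_1\cdots T_{n-1}v&=\epsilon^{n-l-1}v_+\otimes v'+\epsilon^{l-1}v_-\otimes\bigl(v''+(\epsilon-\epsilon^{-1})Ev'\bigr)\\
&=\epsilon^{n-l-1}v_+\otimes v'+\epsilon^{l-3}v_-\otimes v''.
\end{align*}

A \emph{path} is a sequence $J=(r_0,\dots,r_n)$ of positive integers with $r_0=1$, $r_n=m+1$ and $r_j=r_{j-1}\pm1$. It is \emph{restricted} if all $r_j\le p-1$. Paths are the same as standard tableaux of shape $(n-l,l)$, with the upward steps in the first row. The content of the box containing $j$ is
\begin{equation}\label{content}
c_j(J)=\tfrac12(j-2\pm r_{j-1})\qquad\text{if }r_j=r_{j-1}\pm1.
\end{equation}
Set
\[
Y_1=\epsilon^{-(n+2)/2},\qquad Y_{j+1}=\epsilon^2T_j^{-1}Y_jT_j^{-1},\qquad
\rho_j=\kappa\Bigl(\frac{n+2}4-j+1\Bigr).
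\]
Up to scalars the $Y_j$ are the inverse Jucys--Murphy elements. They are symmetric and commute with each other. Also, $T_k$ commutes with $Y_j$ for $j\ne k,k+1$, and with symmetric functions of $Y_k,Y_{k+1}$.

Let $\Omega$ be $\Omega_n$ or $\Omega_n^{(p)}$. For $\eta\in\R^n$ let $\Omega[\eta]$ be the joint generalized eigenspace of the $Y_j$ with eigenvalues $e^{2\pi i(\rho_j+\eta_j)}$. We use the following standard description of the spectra (see \cite{GW,RSA}):
\begin{equation}\label{spec}
\dim\Omega[\eta]=\#\{J\mid \eta\in\kappa c(J)+\Z^n\}.
\end{equation}
Here $J$ runs over all paths for $\Omega_n$, and over the restricted paths for $\Omega_n^{(p)}$.

The two values in \eqref{content} differ by $r_{j-1}$, and $\kappa r\notin\Z$ for $0<r<p$. Hence the eigenvalues single out a restricted path $J$, step by step, among all paths. Let $u_J\in\Omega_n$ be its eigenvector. The $\Pc u_J$ form a basis of $\Omega_n^{(p)}$, and the radical is the sum of the remaining generalized eigenspaces. For $p'=p+1$ these are the path vectors of \cite[\S5.2]{JMT}, and $\Omega_n^{(p)}$ is the space of states used there.

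\subsection{The bootstrap axioms}\label{subsec:axioms}
With the function $\zeta$ of Appendix \ref{app}, put
\[
\check R_j(\theta)=\frac{T_je^{\kappa\theta}-T_j^{-1}e^{-\kappa\theta}}{2\sinh\kappa(\theta-\pi i)},\qquad
\check S_j(\theta)=\frac{\zeta(-\theta)}{\zeta(\theta)}\check R_j(\theta).
\]
The axioms for a tower $(f_n)_{n=m,m+2,\dots}$ are
\begin{align}
&f_n(\dots,\beta_{j+1},\beta_j,\dots)=\check S_j(\beta_j-\beta_{j+1})f_n(\dots,\beta_j,\beta_{j+1},\dots),\tag{A1}\\
&f_n(\beta_2,\dots,\beta_n,\beta_1+2\pi i)=e^{(n/2+L)\pi i}\,\Pi f_n(\beta_1,\dots,\beta_n),\tag{A2}\\
&\res_{\beta_n=\beta_{n-1}+\pi i}f_n=(1-\mathcal M)\bigl(f_{n-2}(\beta_1,\dots,\beta_{n-2})\otimes\sg\bigr),\tag{A3}
\end{align}
where $f_{m-2}=0$ and
\[
\mathcal M=e^{(n/2+L)\pi i}\,\Pi\,\check S_1(\beta_1-\beta_{n-1}+\pi i)\cdots\check S_{n-2}(\beta_{n-2}-\beta_{n-1}+\pi i).
\]
These are the axioms of \cite[\S2.1]{JMT} with $\varepsilon\equiv L\bmod2$, after the gauge transformation of \cite[\S5.1]{JMT} and a constant rescaling of each $f_n$. To compare the two forms of (A3), use the crossing relation $\check S_2(\theta)\check S_1(\theta+\pi i)(v\otimes\sg)=-\sg\otimes v$.

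Analyticity and growth are stated in \cite{JMT} for one variable at a time. We impose them on the closed physical tube
\[
D_n=\{\beta\in\C^n\mid 0\le\Im\beta_1\le\dots\le\Im\beta_n\le2\pi\}.
\]
With $\Delta_+=\prod_{j<k}(z_j+z_k)$, the conditions are as follows.
\begin{itemize}
\item[(R1)] $f_n$ is meromorphic on $\C^n$. The function $\Delta_+f_n$ is holomorphic at every point of $D_n$, and is $O(e^{c|\beta|})$ on $D_n$ for some $c$.
\item[(R2)] For fixed real $\beta_2,\dots,\beta_n$, we have $f_n=O(e^{(h_{2,1}-L/2)\beta_1})$ as $\beta_1\to-\infty$.
\end{itemize}
Here $h_{2,1}=(1+3\kappa)/4$. Condition (R2) is the truncation. A function satisfying (R1) satisfies (R2) once $L$ is large.

\begin{dfn}
Let $\F_n$ be the space of $\Omega^{(p)}_n$-valued functions which satisfy (A1), (A2), (R1), (R2) and have no pole on $D_n$. A function has degree $d$ if $f(\beta_1+\lambda,\dots,\beta_n+\lambda)=e^{d\lambda}f(\beta)$. Let $\T$ be the span of the $\Omega^{(p)}_n$-valued towers which satisfy (A1)--(A3), (R1), (R2) and whose members have a common degree. The spaces $\Ft_n,\Tt$ of the SG model are defined in the same way with values in $\Omega_n$.
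\end{dfn}

Since $\Pi^n$ is a scalar of modulus one, (A2) and (R1) show that $f(\beta_1+\lambda,\dots,\beta_n+\lambda)$ is a finite sum of exponentials $e^{d\lambda}$ with $d$ real. Thus $\F_n$ and $\Ft_n$ are graded $R_n$-modules. For a graded space we write $\ch W=\sum_dq^d\dim W_d$, and we compare characters coefficientwise.

For $j<k$ let $H_{jk}(y)$ be the hyperplane $\beta_k-\beta_j=iy$. At a generic point of it, (A1) moves the other variables past $\beta_j$ and $\beta_k$ by invertible matrices. Together with (A2), this shows:
\begin{equation}\label{order}
\begin{gathered}
\text{the order of $f_n$ along $H_{jk}(y)$ is independent of $j<k$,}\\
\text{and is unchanged by $y\mapsto2\pi-y$.}
\end{gathered}
\end{equation}
By (A3), the first nonzero member of a tower therefore has no pole on $D_n$. Filtering towers by their first member, we get
\begin{equation}\label{filt}
\ch\Tt\le\sum_n\ch\Ft_n,\qquad \ch\T\le\sum_n\ch\F_n .
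\end{equation}

\subsection{Main result}
Let $\{x\}$ denote the fractional part. For a restricted path put $d_1(J)=h_{2,1}$ and $d_{j+1}(J)=d_j(J)+w(r_{j-1},r_j,r_{j+1})$, with the local weights of \cite{FJMMT}:
\begin{gather*}
w(r\pm1,r,r\mp1)=\tfrac t2,\\
w(r,r+1,r)=2-\tfrac t2-\{rt\},\qquad w(r,r-1,r)=1-\tfrac t2+\{rt\}.
\end{gather*}

\begin{thm}\label{thm:main}
Let $p,p'$ be coprime with $3\le p<p'<2p$, and let $0\le m\le p-2$, $L\ge0$.

{\rm(i)} $\F_n$ is a free $R_n$-module with the character \eqref{new}. It has a homogeneous basis $\{f_J\}$, indexed by the restricted paths, such that
\[
\lim_{\beta_{n-1}\to-\infty}\cdots\lim_{\beta_1\to-\infty}\ \prod_{j=1}^nz_j^{L/2-d_j(J)}\,f_J=\Pc u_J .
\]

{\rm(ii)} Every element of $\F_n$ is the $n$-particle member of a tower in $\T$ whose earlier members vanish. Moreover $\T=\Pc\Tt$.

{\rm(iii)} If $p'=p+1$, the hypergeometric integral induces an isomorphism $M^{(p)}_{n,l}\to\F_n$ of $R_n$-modules, and every tower in $\T$ consists of hypergeometric integrals.
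\end{thm}

In \cite{JMT}, RSG form factors are defined as projections of SG form factors. By (ii), this agrees with our definition. The proof of the theorem goes through two estimates for the SG model.

\begin{prop}\label{prop:above}
$\ch\Ft_n\le q^{\Delta(n)}K_{m,n}(q)/(q)_n$.
\end{prop}

\begin{prop}\label{prop:below}
$\ch\Tt\ge\sum_nq^{\Delta(n)}K_{m,n}(q)/(q)_n$.
\end{prop}

\section{Estimate from above}\label{sec:above}

For $n=0$ and $n=1$ the spaces of minimal solutions are $\C$ and $z_1^{h_{2,1}-L/2}\C[z_1]v_+$. In this section $n\ge2$, and $\Omega$ is $\Omega_n$ or $\Omega_n^{(p)}$. We fix a nonzero homogeneous $\Omega$-valued function $f$ which satisfies (A1), (A2), (R1) and has no pole on $D_n$.

\subsection{The qKZ equation}
Write
\begin{equation}\label{Phi}
f=\Phi\psi,\qquad\Phi=e^{(n/4-L/2)\sum_j\beta_j}\prod_{j<k}\zeta(\beta_j-\beta_k).
\end{equation}
Then
\begin{align}
&\psi(\dots,\beta_{j+1},\beta_j,\dots)=\check R_j(\beta_j-\beta_{j+1})\psi(\beta),\label{B1}\\
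&\psi(\beta_2,\dots,\beta_n,\beta_1+2\pi i)=\Pi\psi(\beta).\label{B2}
\end{align}

\begin{lem}\label{lem:psi}
The poles of $\psi$ lie on hyperplanes $H_{jk}(y)$ with $y\in\R\setminus[0,2\pi]$. Where the $\Im\beta_j$ are bounded and the $\Re\beta_j$ differ pairwise by at least $1$, we have $\psi=O(e^{c|\beta|})$ for some $c$.
\end{lem}
\begin{proof}
Since $\check S_j(0)=-1$, the function $f$ vanishes on $H_{j,j+1}(0)$. By \eqref{order} it vanishes on all $H_{jk}(0)$ and $H_{jk}(2\pi)$. These are the only zeros of $\Phi$ which meet $D_n$, and they are simple. So $\psi$ is holomorphic on $D_n$.

Every point of $\C^n$ is reached from $D_n$ by the substitutions in \eqref{B1}, \eqref{B2} and their inverses. The matrix $\check R_j(\theta)=\check R_j(-\theta)^{-1}$ is regular off the imaginary axis, and is bounded for $|\Re\theta|\ge1$. This gives the estimate, and shows that the polar set is a union of hyperplanes $H_{jk}(y)$ with $y$ real. Those with $0\le y\le2\pi$ meet $D_n$, so they do not occur.
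\end{proof}

\subsection{Leading terms}\label{subsec:lead}
Let $d$ be the degree of $\psi$. We use the coordinates $\beta_n$ and
\[
u_j=(\beta_j-\beta_{j+1})/4p,\qquad x_j=e^{u_j}\qquad(1\le j<n).
\]
To shift $\beta_j$ by $2\pi i$, move it to the first place by \eqref{B1}, apply \eqref{B2}, and move it back. We have $\check R_k(\pm\infty)=(T_k/\epsilon)^{\pm1}$. By \eqref{Pi}, the matrix of this shift tends to $Y_j$ as $x\to0$.

To shift $\beta_1,\dots,\beta_j$ together, apply \eqref{B2} $j$ times and move this block of variables back. Each exchange then involves one variable in the block and one outside it. Doing this $4p$ times, we find
\[
\psi|_{u_j\to u_j+2\pi i}=B_j(x)\psi .
\]
The matrix $B_j$ is rational in $x$, because $p\kappa\in\Z$. It is regular on $x_j=0$, where it equals $(Y_1\cdots Y_j)^{4p}$. This constant is unipotent by \eqref{spec}. The $B_j(x)$ commute, by the compatibility of the qKZ equations. Near $x_j=0$ put $N_j(x)=(2\pi i)^{-1}\log B_j(x)$, using the principal branch. Its value $N_j^0$ on $x_j=0$ is constant and nilpotent.

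For a set $I\subset\{1,\dots,n-1\}$ let
\[
g_I=e^{-d\beta_n}\exp\Bigl(-\sum_{j\in I}u_jN_j(x)\Bigr)\psi .
\]
We need three cases, each with a range for the remaining variables:
\begin{itemize}
\item[(a)] $I=\{1,\dots,n-1\}$, in which case we omit the subscript $I$;
\item[(b)] $I=\{1\}$, and $u_2,\dots,u_{n-1}$ are real;
\item[(c)] $I=\{j\mid j\ne k\}$, and $\theta=\beta_{k+1}-\beta_k$ satisfies $0\le\Im\theta\le2\pi$.
\end{itemize}
Suppose that the remaining variables stay in a compact set and the $x_j$ ($j\in I$) are small. By Lemma \ref{lem:psi}, $g_I$ is regular there, and it is $2\pi i$-periodic in $u_j$ for $j\in I$. So it is a Laurent series in these $x_j$, with coefficients analytic in the remaining variables.

Write $g=\sum g_\nu x^\nu$. By the estimate in Lemma \ref{lem:psi}, the exponents that occur are bounded below. When all $x_j$ are small,
\begin{equation}\label{gI}
g_I=\exp\Bigl(\sum_{j\notin I}u_jN_j(x)\Bigr)g .
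\end{equation}
Order exponents lexicographically. By \eqref{gI} and analytic continuation, the exponents of $g_I$ are bounded below, and the least of them is the least restriction to $I$ of an exponent of $g$. Call it $\nu^I$, and set
\[
\Psi_I=e^{d\beta_n}\exp\Bigl(\sum_{j\in I}u_jN_j^0\Bigr)\times(\text{the term of $g_I$ with exponent $\nu^I$}).
\]
Choose $\varpi\in\R_{>0}^I$ so that $\nu^I$ is the only exponent of $g_I$ minimizing $\varpi\cdot\nu$. Then
\begin{equation}\label{ray}
\Psi_I(u,\beta_n)=\lim_{\tau\to+\infty}\exp\Bigl(\tau\sum_{j\in I}\varpi_j(\nu^I_j+N^0_j)\Bigr)\,\psi(u-\tau\varpi,\beta_n).
\end{equation}
Indeed, $N_j-N_j^0$ is exponentially small along the ray, while the exponentials of the nilpotent matrices grow polynomially. For the same reason, a functional equation of $\psi$ passes to $\Psi_I$ if it is compatible with translation along the ray and its limiting matrix commutes with the $N_j^0$, $j\in I$.

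Let $\nu$ be the least exponent of $g$, and put $\nu_0=0$, $\nu_n=4pd$. Define $\eta\in\R^n$ by
\begin{equation}\label{eta}
\rho_j+\eta_j=(\nu_j-\nu_{j-1})/4p .
\end{equation}
Then $\Psi=z^{\rho+\eta}v(\beta)$ with a polynomial $v$, and $v(0)=g_\nu$. We call $\eta$ the \emph{leading exponent} of $f$ and $g_\nu$ its \emph{leading coefficient}. By \eqref{ray}, the shift of $\beta_j$ by $2\pi i$ multiplies $\Psi$ by $Y_j$. Difference operators are nilpotent on polynomials, so $g_\nu\in\Omega[\eta]$. In particular $\eta_1\in\Z$.

\begin{lem}\label{lem:R2}
Condition {\rm(R2)} for $f$ is equivalent to $\eta_1\ge0$. It is also equivalent to the same condition with $h_{2,1}$ replaced by any number in $(h_{2,1}-1,h_{2,1}]$.
\end{lem}
\begin{proof}
As $Y_1$ is a scalar, $N_1^0=0$. Case (b) shows that $z_1^{-\rho_1-\eta_1}\psi$ has a finite limit as $\beta_1\to-\infty$, which is not identically zero. The factor $\Phi$ behaves as $z_1^{h_{2,1}-L/2-\rho_1}$. Now use $\eta_1\in\Z$.
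\end{proof}

\subsection{The two-particle problem}
In this subsection a \emph{module} is a finite-dimensional space $M$ with operators $T,\sigma$ such that $(T-\epsilon)(T+\epsilon^{-1})=0$, $\sigma^2=1$, and all eigenvalues of $T\sigma$ have modulus one. Define $\check R$ from $T$ as before. Let $\mathcal E(M)$ be the space of $M$-valued functions $F$, holomorphic on $0\le\Im\theta\le2\pi$, such that
\begin{equation}\label{two}
F(-\theta)=\check R(-\theta)F(\theta)\quad(\theta\in\R),\qquad F(2\pi i-\theta)=\sigma F(\theta),
\end{equation}
and, for some polynomial $v$ and some $\delta>0$,
\[
F(\theta)=e^{-\kappa\theta/2}\bigl(v(\theta)+O(e^{-\delta\Re\theta})\bigr)\qquad(\Re\theta\to+\infty).
\]

\begin{lem}\label{lem:two}
The map $F\mapsto v(0)$ is injective on $\mathcal E(M)$. Its image $\Lc(M)$ has dimension at most $\frac12\dim M$. For a submodule $M'$ we have $\Lc(M')=\Lc(M)\cap M'$.
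\end{lem}
\begin{proof}
The sequence $0\to\mathcal E(M')\to\mathcal E(M)\to\mathcal E(M/M')$ is exact. So the last assertion follows from the first, and it suffices to prove the first two for simple $M$. If $y$ is an eigenvector of $T\sigma$, then $y$ and $\sigma y$ span a submodule. Hence $\dim M\le2$.

Put $A=(T+T^{-1})/2$. Then $T^{\pm1}=A\mp i\sin\pi\kappa$, $A^2=\cos^2\pi\kappa$, and
\begin{equation}\label{RA}
\sinh\kappa(\theta+\pi i)\,\check R(-\theta)=A\sinh\kappa\theta+i\sin\pi\kappa\cosh\kappa\theta .
\end{equation}
We claim that $M$ has a positive definite Hermitian form $\langle\,,\rangle$, linear in the first argument, such that
\begin{equation}\label{form}
\sigma\text{ is unitary},\qquad|\Im\langle Ay,y\rangle|\le\sin\pi\kappa\,\langle y,y\rangle .
\end{equation}
If $\dim M=1$, then $A$ is real and this is clear. If $\dim M=2$, neither $A$ nor $\sigma$ is a scalar, so both are traceless. Take a basis in which $\sigma=\operatorname{diag}(1,-1)$. The off-diagonal entries of $A$ are nonzero by simplicity, and after rescaling the basis
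\[
A=\begin{pmatrix}a&b\\b&-a\end{pmatrix},\qquad a^2+b^2=\cos^2\pi\kappa .
\]
Since $\det T\sigma=1$ and $\operatorname{tr}T\sigma=2a$, we have $a\in[-1,1]$. Thus $b^2$ is real and $b^2\ge-\sin^2\pi\kappa$, so $|\Im b|\le\sin\pi\kappa$. Declaring this basis orthonormal gives \eqref{form}.

From \eqref{two} we get $v(\theta+2\pi i)=(T\sigma)^{-1}v(\theta)$. Suppose $v(0)=0$. Then $v=0$, and the holomorphic function
\[
G(\theta)=\sinh\kappa(\theta-\pi i)\,\langle F(\theta),F(-\bar\theta)\rangle
\]
decays exponentially at both ends of the strip. For real $\theta$,
\[
G(\theta+2\pi i)=\sinh\kappa(\theta+\pi i)\,\langle F(-\theta),F(\theta)\rangle=-G(-\theta).
\]
Cauchy's theorem now gives $\int_\R G(\theta+2\pi i)\,d\theta=0$. On the other hand, \eqref{RA} and \eqref{form} give
\[
\Im G(\theta+2\pi i)\ge\sin\pi\kappa\;e^{-\kappa|\theta|}\langle F(\theta),F(\theta)\rangle .
\]
Hence $F=0$.

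It remains to bound the dimension. If $\dim M=1$, then $T\sigma\ne1$, so $v=0$. If $\dim M=2$, take $F_1,F_2\in\mathcal E(M)$ and set $H=\sinh\kappa(\theta-\pi i)\det(F_1,F_2)$. We have $\det\sigma=-1$, and by \eqref{RA}
\[
\det\check R(-\theta)=-\sinh\kappa(\theta-\pi i)/\sinh\kappa(\theta+\pi i).
\]
So $H(-\theta)=H(\theta)=H(2\pi i-\theta)$ for real $\theta$. Thus $H$ extends to a $2\pi i$-periodic entire function of polynomial growth, which must be constant. Since $H(\pi i)=0$, we get $H=0$. Therefore $v_1(0)$ and $v_2(0)$ are linearly dependent.
\end{proof}

\subsection{Constraints on the leading term}
Let $\iota(\eta)$ be the number of indices $k$ with $\eta_k=\eta_{k+1}$.

\begin{prop}\label{prop:lead}
The leading exponent satisfies $\eta_1\le\dots\le\eta_n$. The leading coefficient lies in a subspace of $\Omega[\eta]$ which depends only on $\eta$ and has dimension at most $2^{-\iota(\eta)}\dim\Omega[\eta]$.
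\end{prop}
\begin{proof}
Fix $k$ and take $I$ as in case (c). The $N_j^0$ with $j\ne k$ commute with $T_k$ and $Y_k$. By \eqref{ray}, $\Psi_I$ satisfies \eqref{B1} for $j=k$ and real $\theta$. It also satisfies
\begin{equation}\label{wall}
\Psi_I(\dots,\beta_{k+1},\beta_k+2\pi i,\dots)=\epsilon T_k^{-1}Y_k\Psi_I(\beta).
\end{equation}
This is the limit of the equation for the shift of $\beta_k$, with the last exchange omitted.

Put $\beta_k=\gamma-\theta/2$, $\beta_{k+1}=\gamma+\theta/2$, and set the other $\beta_j$ to zero. Then $\Psi_I$ is $e^{\lambda\gamma}$ times a polynomial in $\gamma$, for some real $\lambda$. By \eqref{wall} applied twice, the shift of $\gamma$ by $2\pi i$ multiplies it by $(\epsilon T_k^{-1}Y_k)^2=Y_kY_{k+1}$. So it takes values in the generalized eigenspace $M$ of $Y_kY_{k+1}$ with eigenvalue $e^{2\pi i\lambda}$.

On $M$ write $Y_kY_{k+1}=e^{2\pi iZ}$ with $Z-\lambda$ nilpotent. A periodic polynomial is constant, so $\Psi_I=e^{\gamma Z}F(\theta)$. The operators
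\[
T=T_k,\qquad\sigma=\sigma_k=\epsilon e^{-\pi iZ}T_k^{-1}Y_k
\]
make $M$ a module, and $F$ satisfies \eqref{two}.

Among the exponents of $g$ which restrict to $\nu^I$, let $\nu'$ have the least $k$-th entry. Define $\eta'$ from $\nu'$ by \eqref{eta}. By \eqref{gI},
\[
F(\theta)=e^{(\eta'_{k+1}-\eta'_k-\kappa)\theta/2}\bigl(v'(\theta)+O(e^{-\delta\Re\theta})\bigr),
\]
where $v'$ is a polynomial with $v'(0)=g_{\nu'}\ne0$. If $\eta'_{k+1}<\eta'_k$, then $F$ lies in $\mathcal E(M)$ with $v=0$, which contradicts Lemma \ref{lem:two}. So $\eta'_{k+1}\ge\eta'_k$.

The minimality properties of $\nu$ and $\nu'$ give $\nu'_j=\nu_j$ for $j<k$, $\nu'_k\ge\nu_k$, and $\nu'_{k+1}\le\nu_{k+1}$. By \eqref{eta},
\[
\eta_{k+1}-\eta_k\ge\eta'_{k+1}-\eta'_k\ge0 .
\]
This is the first assertion.

Suppose $\eta_k=\eta_{k+1}$. Then $\nu'$ and $\nu$ agree in the first $k+1$ entries. The two minimality properties force them to agree in the others. Thus $g_\nu\in\Lc(M)$. In this case $\Omega[\eta]$ is stable under $T_k$ and is a submodule of $M$. Hence $g_\nu\in\Lc_k(\Omega[\eta])$, where the subscript refers to the operators $T_k,\sigma_k$.

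Let $k_1,\dots,k_\iota$ be all such indices. No two are adjacent. Indeed, among three consecutive entries of a two-row standard tableau two are neighbours in a row, and $\kappa\notin\Z$. So the pairs $T_{k_s},\sigma_{k_s}$ for different $s$ commute with each other. Put $M_0=\Omega[\eta]$ and $M_s=\Lc_{k_s}(M_{s-1})$. Each $M_s$ is stable under the later pairs, so this makes sense. By Lemma \ref{lem:two} and induction, $g_\nu\in M_s$ and $\dim M_s\le2^{-s}\dim M_0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:above}}
Call $\eta$ \emph{admissible} for $J$ if $\eta\in\kappa c(J)+\Z^n$ and $0\le\eta_1\le\dots\le\eta_n$. Set
\[
\wt(J)=\sum_{\eta\text{ admissible for }J}2^{-\iota(\eta)}q^{\sum_j(\rho_j+\eta_j)} .
\]
In each degree the map $f\mapsto g$ is linear and injective, and there are finitely many admissible exponents. Filter by the leading exponent. Then \eqref{spec}, Lemma \ref{lem:R2} and Proposition \ref{prop:lead} give
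\begin{equation}\label{upper}
\ch\Ft_n\le q^{n^2/4-Ln/2}\sum_J\wt(J).
\end{equation}
Proposition \ref{prop:above} now follows from the first identity below. The second is a configuration sum identity of the kind found in \cite{FB,FJMMT}. Similar tableau combinatorics describes the spherical parts of Cherednik algebra modules in the work of Suzuki \cite{Su}.

\begin{lem}\label{lem:count}
We have
\[
\sum_J\wt(J)=q^{\frac{m(m+2)}{4\xi}}\frac{K_{m,n}(q)}{(q)_n},\qquad
\sum_{J\ \mathrm{restricted}}\wt(J)=q^{\frac{m(m+2)}{4\xi}}\frac{K^{(p,p')}_{m,n}(q)}{(q)_n}.
\]
The first identity holds for all $m\ge0$.
\end{lem}
\begin{proof}
Given $J$ and an admissible $\eta$, write the integer $\eta_j-\kappa c_j(J)$ in the box containing $j$. Since $0<\kappa<1$, these integers increase weakly along rows and strictly down columns. So they form a semistandard tableau with entries in $\Z_{\ge0}$.

Conversely, in such a tableau the numbers $(\text{entry})+\kappa(\text{content})$ increase strictly along rows and columns. Each value occurs at most twice. Listing them in weakly increasing order determines $\eta$, and yields exactly $2^{\iota(\eta)}$ paths. Also $\sum_j(\rho_j+\kappa c_j)=\kappa m(m+2)/4$. The first identity follows, because the tableaux are counted by the Schur function
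\[
s_{(n-l,l)}(1,q,q^2,\dots)=\frac1{(q)_{n-l}(q)_l}-\frac1{(q)_{n-l+1}(q)_{l-1}}=\frac{K_{m,n}(q)}{(q)_n}.
\]

Next use \eqref{content} to define $\wt$ for all walks on $\Z$ with $n$ steps $\pm1$ starting at $1$. Let $b(r)$ be the total weight of those ending at $r$. Reflect the part of a walk which follows a visit to a point of $p\Z$ about that point. This changes each $c_j$ by a multiple of $p$, so it preserves the weight.

Reflection at the first visit to $0$ and the first identity give
\[
b(r)-b(-r)=q^{\kappa(r^2-1)/4}K_{r-1,n}(q)/(q)_n
\]
for $r>0$. Both sides are odd in $r$, so this holds for all $r$. Reflection at the first visit to $p\Z$ shows that the restricted sum is $\sum_{j\in\Z}\bigl(b(m+1+2pj)-b(-m-1-2pj)\bigr)$. This is the second identity.
\end{proof}

\section{Estimate from below}\label{sec:below}

In this section $\xi$ varies in a thin connected neighbourhood $U$ of $(1,\infty)$ in the half-plane $\Re\xi>1$. The quantities $\kappa$, $\epsilon$, $h_{2,1}$, $\Phi$, $\Omega_n$ vary with it. We write $\xi_0=p/(p'-p)$.

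\subsection{Hypergeometric integrals}
Put $\omega=\epsilon^{-2}$, $a_s=e^{2\kappa\alpha_s}$, $b_j=e^{2\kappa\beta_j}$, $X_s=e^{-\alpha_s}$, and $\Lambda=2\pi\Z_{\ge0}+\xi\pi\Z_{\ge0}$. Let $C_{n,l}$ be the space of deformed cycles. These are the skew-symmetric polynomials in $X_1,\dots,X_l$ over $R_n$ of degree less than $n$ in each $X_s$. The grading is $\deg z_j=1$, $\deg X_s=-1$. The minimal cycles $W_{n,l}\subset C_{n,l}$ are those which vanish at $X_1^{-1}=z_1=-z_2$. Note that $\Delta_+C_{n,l}\subset W_{n,l}$. We normalize the wedge product as a signed sum over shuffles.

With the function $\phi$ of Appendix \ref{app}, set
\[
w_k(\alpha)=\frac{a}{a-b_k}\prod_{j<k}\frac{\omega a-b_j}{a-b_j}\prod_{j=1}^n\phi(\alpha-\beta_j).
\]
For $P\in C_{n,l}$ define
\begin{gather*}
I_P=\sum_{k_1<\dots<k_l}\epsilon^{\sum_s(k_s-1)}v_{k_1\cdots k_l}
\int_{\mathcal C^l}\prod_sw_{k_s}(\alpha_s)\prod_{s<s'}(\omega a_s-a_{s'})\,P\;d\alpha_1\cdots d\alpha_l,\\
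f_P=\Phi\,e^{\kappa(n+2-4l)\sum_j\beta_j/4}I_P .
\end{gather*}
Here $v_{k_1\cdots k_l}$ has $v_-$ in the places $k_s$ and $v_+$ elsewhere. The contour $\mathcal C$ passes above the \emph{lower} poles $\beta_j-i\Lambda$ and below the \emph{upper} poles $\beta_j-\pi i+i\Lambda$. Up to a constant and a power of $z_1\cdots z_n$, this $f_P$ is the gauge transformed form factor of \cite{JMT}. Its degree is $\deg P+\Delta(n)$.

We quote four results from \cite{JMT}, with the numbering of the arXiv version.
\begin{itemize}
\item[(H1)] $Ef_P=0$, and $f_P$ satisfies (A1), (A2) (Proposition 2.6).
\item[(H2)] On $W_{n,l}$, the map $P\mapsto f_P$ factors through a quotient $M_{n,l}$ which is independent of $\xi$ and is free over $R_n$ with character $K_{m,n}(q)/(q)_n$ (Proposition 2.8 and Theorem 4.1). This character is due to Nakayashiki \cite{N}.
\item[(H3)] The $R_n$-algebra $\bigoplus_lW_{n,l}$ is generated by explicit homogeneous cycles $G_n$ in one or two variables $X_s$ (Theorem 3.1 and Proposition 3.5).
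\item[(H4)] For an integer $\xi=p\ge3$, the map $P\mapsto\Pc f_P$ on $W_{n,l}$ factors through $M^{(p)}_{n,l}$, which is free over $R_n$ with character \eqref{old} (Proposition 5.3 and Theorem 5.4).
\end{itemize}
The formulas for the $G_n$ involve $n$ only through its parity and $\Theta_n(X)=\prod_{j}(1-z_jX)$. They show at once that
\begin{equation}\label{stable}
G_n|_{z_{n-1}=-z_n=z}=\prod_s(1-z^2X_s^2)\,G_{n-2}.
\end{equation}

\subsection{Poles and growth}
Expanding the integrand, we see that $I_P$ is a finite sum of products of $l$ integrals
\[
\langle k;\nu,\nu'\rangle_n=\int_{\mathcal C}w_k(\alpha)a^\nu X^{\nu'}d\alpha\qquad(0\le\nu<l,\ 0\le\nu'<n),
\]
with distinct $k$ and with coefficients polynomial in $z$.

\begin{lem}\label{lem:reg}
For $P\in C_{n,l}$, the function $f_P$ is meromorphic on $\C^n\times U$, with no polar component of the form $\xi=\mathrm{const}$. Locally uniformly in $\xi$, it satisfies {\rm(R1)}, and also {\rm(R2)} with $h_{2,1}$ replaced by $\Re(h_{2,1}-\kappa)$.
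\end{lem}
\begin{proof}
The integrals converge exponentially, since $2\nu<n$ and $\nu'<n$. So singularities arise only when $\mathcal C$ is pinched. By Appendix \ref{app}, the lower poles of $w_k$ attached to $j>k$ lie in $\beta_j-2\pi i-i\Lambda$. The upper poles attached to $j<k$ lie in $\beta_j+\pi i+i\Lambda$. Since $\pi\notin\Lambda$, pinching occurs only on
\[
\beta_{j'}-\beta_j\in\pi i\pm i\Lambda\qquad(j<j').
\]
As $\Re\xi>1$, only $H=H_{jj'}(\pi)$ meets $D_n$.

We show that the pole on $H$ is at most simple. At a generic point of $H\times U$, the pinching lower poles are $\beta_j$, $\beta_{j'}$ and $\beta_{j'}-2\pi i$. Move the contours across them. Each residue taken contributes a simple pole on $H$. By the skew-symmetry of $P$, at most two residues can be taken: one at $\beta_j$, and one at $\beta_{j'}$ or $\beta_{j'}-2\pi i$.

Write the rational part of the integrand as $Q/\prod_{s,k}(a_s-b_k)$. The polynomial $Q$ vanishes whenever $a_s=\omega a_{s'}=b_k$. Indeed, if $k>k_s$ or $k<k_{s'}$ this is due to a factor of the numerator of $w_{k_s}$ or $w_{k_{s'}}$; otherwise $s'<s$ and the factor $\omega a_{s'}-a_s$ vanishes. On $H$, both double residues are taken at such points. So they too have at most a simple pole.

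Suppose now that the $\Im\beta_j$ are bounded and that the lower and upper poles stay a fixed distance apart. We can take $\mathcal C$ to be a horizontal line with detours of bounded total length, at a fixed distance from the poles. On it each $\phi(\alpha-\beta_j)$ is bounded by a constant times $\min(|e^{\alpha-\beta_j}|,|e^{-\kappa(\alpha-\beta_j)}|)$. Hence $f_P=O(e^{c|\beta|})$ at such points.

For a general $\beta\in D_n$, consider a disc $\beta+\tau(1,2,\dots,n)$, $|\tau|\le\delta$, on which $\Delta_+f_P$ is holomorphic. Lower and upper poles collide at a bounded number of values of $\tau$. So some concentric circle stays a fixed distance from all of them, and the maximum principle gives (R1).

Finally, let $\beta_1\to-\infty$ with the other $\beta_j$ real and fixed. The integrals with $k=1$ stay bounded, because $\phi(\alpha-\beta_1)$ is integrable and the other factors have a bounded product. For $k\ge2$ use $\phi(\alpha-\beta_1)=O(|e^{\kappa(\beta_1-\alpha)}|)$. The factor $a/(a-b_k)$ secures convergence at $-\infty$, so the integral is $O(|e^{\kappa\beta_1}|)$. Thus $I_P=O(|e^{(l-1)\kappa\beta_1}|)$. The prefactor in $f_P$ behaves as $e^{(h_{2,1}-L/2-l\kappa)\beta_1}$, and the last assertion follows.
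\end{proof}

By continuation from generic real $\xi$, (H1) and (H2) hold on all of $U$, and $f_P$ takes values in $\Omega_n$.

\subsection{Towers}
We say that $P_n\in C_{n,l}$ is \emph{linked} to $P_{n-2}\in C_{n-2,l-1}$ if
\begin{equation}\label{link}
P_n|_{z_{n-1}=-z_n=X_l^{-1}=z}=z^{L+1-n}\prod_{s<l}(1-z^2X_s^2)\,P_{n-2}.
\end{equation}
For $L=0$ this notion and the next lemma are due to \cite{JMMT}. Our proof adapts their construction so as to keep track of $L$.

\begin{lem}\label{lem:lift}
Every homogeneous $P_N\in W_{N,l}$ begins a linked sequence of homogeneous cycles $P_N,P_{N+2},\dots$.
\end{lem}
\begin{proof}
By \eqref{stable}, the map $P_n\mapsto G_n\wedge P_n$ preserves \eqref{link}. By (H3) we may therefore assume $l=0$, so that $P_N\in R_N$. Write $P_N$ as a polynomial in the power sums. For $n=N+2l'$, let $\tilde P_n$ be the result of replacing the $k$-th power sum by
\[
\sum_{j=1}^nz_j^k-(1+(-1)^k)\sum_{s=1}^{l'}X_s^{-k}.
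\]
The Laurent polynomials
\[
\tilde P_n\prod_{s=1}^{l'}X_s^{N+1-L}\prod_{s<s'}(X_{s'}^2-X_s^2)
\]
satisfy \eqref{link} and have degree less than $n$ in each $X_s$. Reduce them modulo $\Theta_n(X_s)$, in each variable, to polynomials of degree less than $n$. The coefficients stay in $R_n$ because $\Theta_n(0)=1$. The reduction preserves \eqref{link}, because $\Theta_n$ specializes to $(1-z^2X^2)\Theta_{n-2}$.
\end{proof}

The next calculation follows the usual pattern \cite{Sbk,BFKZ}. We include it because we need to control the constant.

\begin{lem}\label{lem:res}
There is a nowhere vanishing holomorphic function $\gamma_n$ on $U$ such that, for all linked pairs,
\[
\res_{\beta_n=\beta_{n-1}+\pi i}f_{P_n}=\gamma_n(\xi)(1-\mathcal M)(f_{P_{n-2}}\otimes\sg).
\]
\end{lem}
\begin{proof}
Fix a generic $\xi$ and a generic point of $H_{n-1,n}(\pi)$. Write $\beta,b,z$ for $\beta_{n-1},b_{n-1},z_{n-1}$. The pole is simple for every cycle, so we may freeze the coefficients of $P_n$ at this point. By \eqref{link}, $P_n$ vanishes when two of its variables are $z^{-1}$ and $-z^{-1}$. Hence $P_n=P_++P_-$, where $P_\pm$ are cycles with constant coefficients which vanish at $X_l=\mp z^{-1}$.

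For $P_+$, only the terms with a single residue, taken at $\alpha_s=\beta$, contribute. Of the functions $w_k$, only $w_{n-1}$ and $w_n$ have this lower pole. The ratio of their residues is $(\omega b-b)/(b-b_n)$, which equals $-1$ on the hyperplane. If $(k_{l-1},k_l)=(n-1,n)$, the residues in $\alpha_{l-1}$ and in $\alpha_l$ leave the same function of the other variable. They cancel because $P_+$ is skew-symmetric.

There remain the terms with $k_{l-1}\le n-2$ and $k_l\in\{n-1,n\}$. Together they produce the vector $\sg$ in the last two places. By \eqref{id2},
\[
\phi(\alpha_s-\beta)\phi(\alpha_s-\beta-\pi i)(1-z^2X_s^2)(\omega a_s-b)
\]
is a constant multiple of $b$. Therefore
\[
\res I_{P_+}=\mathrm{const}\cdot b^{l-1}z^{L+1-n}\prod_{j\le n-2}\phi(\beta-\beta_j-2\pi i)\;I_{P_{n-2}}\otimes\sg .
\]
Multiply by the prefactor in $f_{P_+}$ and use \eqref{id3}. The extra exponentials in $\beta_1,\dots,\beta_{n-2}$ cancel. The total power of $z$ is
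\[
\tfrac n2-L+\tfrac\kappa2(n+2-4l)+\tfrac{1-\kappa}2(n-2)+2\kappa(l-1)+L+1-n=0 .
\]
So $\res f_{P_+}=\gamma_nf_{P_{n-2}}\otimes\sg$. Up to a nonzero number and an exponential in $\kappa$, the constant $\gamma_n$ is $\xi\,\zeta(-\pi i)/(\omega-1)$.

By (A1) and (A2), $f_{P_-}$ equals $f_{P_-}(\beta_1,\dots,\beta_{n-2},\beta_n-2\pi i,\beta_{n-1})$ multiplied by a matrix which restricts to $\mathcal M$ on the hyperplane. Since $P_n$ is symmetric in $z_{n-1},z_n$, condition \eqref{link} also holds with $-z$ in place of $z$. The calculation above thus applies to $P_-$ at the point $(\dots,\beta-\pi i,\beta)$. The local equation of the hyperplane changes sign, so $\res f_{P_-}=-\gamma_n\mathcal M(f_{P_{n-2}}\otimes\sg)$.
\end{proof}

A minimal cycle is linked to $0$. Hence each homogeneous $P\in W_{N,l}$ gives, after rescaling by the $\gamma_n$, a homogeneous tower of hypergeometric integrals. This tower begins with $f_P$ and satisfies (A1)--(A3) for all $\xi\in U$.

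\subsection{Linear independence}
We use asymptotics in the manner of Tarasov and Varchenko \cite{TV}. In this subsection $\xi=p$ is any integer $\ge3$, and $0\le m\le p-2$.

\begin{lem}\label{lem:span}
There is a real point $\beta_1<\dots<\beta_n$ at which the vectors $\Pc I_P$, $P\in C_{n,l}$, span $\Omega^{(p)}_n$.
\end{lem}
\begin{proof}
We use induction on $n$, for all $m$ at once. The case $l=0$ is trivial. Only the values at one point matter, so the coefficients of $P$ may be arbitrary numbers.

For a restricted path $J$, let $J'$ be obtained by deleting its last step, and let $\pm$ be the sign of that step. Put $\ell_J(v)=(v,u_{J'}\otimes v_\pm)$. The $Y_j$ are symmetric, and the eigenvalues of $Y_1,\dots,Y_{n-1}$ already single out $J$. So $\ell_J$ vanishes on the radical of $\Omega_n$. It suffices to find cycles for which the matrix $(\ell_J(I_P))$ is invertible.

Fix $\beta_1<\dots<\beta_{n-1}$ at which the induction hypothesis holds for those of the weights $m\pm1$ that occur. This is possible by analyticity. Let $\beta_n\to+\infty$, and put $\mu=\kappa(m+1)\in(0,1)$.

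The function $e^{-\alpha}\phi(\alpha)$ is bounded on the contour and has a limit $c_0\ne0$ at $-\infty$. For $\nu'\ge1$, dominated convergence gives
\begin{equation}\label{lim1}
z_n\langle k;\nu,\nu'\rangle_n\to c_0\langle k;\nu,\nu'-1\rangle_{n-1}\quad(k<n),\qquad
z_n\langle n;\nu,\nu'\rangle_n\to0 .
\end{equation}
For $\nu'=0$ substitute $\alpha\to\alpha+\beta_n$. The integrand of $z_n^\mu\langle k;\nu,0\rangle_n$ becomes the integrable function $e^{-\mu\alpha}\phi(\alpha)$ times a uniformly bounded factor, which converges pointwise. So this integral has a limit. The limit is zero if $\nu<l-1$. For $k=n$ and $\nu=l-1$ it is a nonzero multiple of
\[
\Gamma=\int_{\mathcal C}e^{-\mu\alpha}\phi(\alpha)\frac a{a-1}\,d\alpha .
\]
By \eqref{id1} and a shift of the contour,
\[
(\omega-1)\Gamma=(e^{-2\pi i\mu}-1)\int_{\Im\alpha=-3\pi/2}e^{-\mu\alpha}\phi(\alpha)\,d\alpha .
\]
The last integrand has constant argument, so $\Gamma\ne0$.

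If $m\ge1$, take $P=\prod_s(z_nX_s)\,P'$ with $P'\in C_{n-1,l}$. By \eqref{lim1}, $I_P\to c_0^lI_{P'}\otimes v_+$.

If $m+1\le p-2$, also take $P=z_n^\mu\bigl(\prod_{s<l}(z_nX_s)\,P''\bigr)\wedge X^0$ with $P''\in C_{n-1,l-1}$. Each term of $I_P$ has exactly one factor with $\nu'=0$, so $I_P$ has a limit. In the components with $k_l=n$, a term survives only if that factor is $\langle n;l-1,0\rangle_n$. So the part of the limit ending in $v_-$ is a fixed nonzero multiple of $I_{P''}\otimes v_-$.

Choose the cycles $P'$ and $P''$ by the induction hypothesis. The matrix $(\ell_J(I_P))$ then tends to a block triangular matrix with invertible diagonal blocks.
\end{proof}

Suppose that $P\mapsto\Pc f_P$ factors through a quotient of $W_{n,l}$ which is free of rank $\dim\Omega_n^{(p)}$. Since $\Delta_+C_{n,l}\subset W_{n,l}$, the images of a basis are linearly independent near the point given by the lemma. Hence
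\begin{equation}\label{inj}
P\mapsto\Pc f_P\text{ is injective on that quotient.}
\end{equation}

\subsection{Proof of Proposition \ref{prop:below}}
Fix a number $d_0$. For each $n$ choose a basis of the component of $M_{n,l}$ of degree $d_0-n^2/4+Ln/2$. Only finitely many $n$ contribute. Represent these vectors by minimal cycles, and form the associated towers $\mathbf f_1(\xi),\dots,\mathbf f_\nu(\xi)$. We must produce $\nu$ linearly independent elements of $\Tt$ of degree $d_0+m(m+2)/4\xi_0$.

If $\xi$ is a large integer, all the paths involved are restricted, so $\Pc$ is the identity. By (H2) and \eqref{inj}, the towers are then linearly independent. Hence there are $\nu$ functionals, each evaluating a component of a member at a real point, whose determinant on the $\mathbf f_j(\xi)$ is a nonzero holomorphic function on $U$.

If the $\mathbf f_j(\xi_0)$ are linearly dependent, make a constant change of basis so that one of them vanishes at $\xi_0$. Divide that tower by $\xi-\xi_0$. The new family still satisfies (A1)--(A3), has the same degree, and takes values in the spaces $\Omega_n$. By the maximum principle on a small circle around $\xi_0$, it still satisfies (R1) uniformly near $\xi_0$. In the same way it satisfies (R2) with $h_{2,1}$ replaced by a fixed number larger than $h_{2,1}(\xi_0)-1$. Here we use $\kappa<1$.

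Each such step lowers the order of the determinant at $\xi_0$ by one. So after finitely many steps the towers at $\xi_0$ are linearly independent. For each member $f_n$, Lemma \ref{lem:R2} applied to $\Delta_+f_n$ improves the weak bound to (R2). Thus the towers belong to $\Tt$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We return to $\xi=\xi_0$. By \eqref{filt} and Propositions \ref{prop:above} and \ref{prop:below}, all the inequalities for the SG model are equalities. This has two consequences. First, every element of $\Ft_n$ begins a tower in $\Tt$. Second, equality in \eqref{upper} means that, for every admissible $\eta$, the leading coefficients fill a space of dimension $2^{-\iota(\eta)}\dim\Omega_n[\eta]$.

(i) Let $J$ be restricted. By \eqref{content}, $c_{j+1}-c_j$ equals $1$, $-r$ or $r$, according as $(r_{j-1},r_j,r_{j+1})$ is monotone, $(r,r+1,r)$ or $(r,r-1,r)$. So $\kappa(c_{j+1}-c_j)\notin\Z$, and $\iota(\eta)=0$ for all $\eta$ admissible for $J$. Define $\eta(J)$ by
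\[
\eta_1(J)=0,\qquad\eta_{j+1}(J)-\eta_j(J)=\{\kappa(c_{j+1}-c_j)\}.
\]
The admissible exponents for $J$ are the $\eta(J)+\lambda$ with integers $0\le\lambda_1\le\dots\le\lambda_n$.

By the second consequence, some homogeneous element of $\Ft_n$ has leading exponent $\eta(J)$ and leading coefficient $u_J$. Let $f_J\in\F_n$ be its projection. The series $g$ of $f_J$ is the projection of the original series, and $\Pc u_J\ne0$. So $f_J$ also has leading exponent $\eta(J)$.

Multiplication by the $k$-th elementary symmetric polynomial adds $1$ to the last $k$ entries of the leading exponent. Hence the products of the $f_J$ with monomials in these polynomials realize, exactly once, each exponent admissible for a restricted path. By Proposition \ref{prop:lead} and Lemma \ref{lem:R2} for $\Omega_n^{(p)}$, no other leading exponent occurs in $\F_n$. The leading coefficient is unique up to a scalar, by \eqref{spec}. Therefore these products form a basis of $\F_n$ over $\C$. This proves freeness, and Lemma \ref{lem:count} gives \eqref{new}.

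On $\Omega_n^{(p)}$ the $Y_j$ are diagonalizable, so $N_j^0=0$ and $u_jN_j(x)\to0$ as $x_j\to0$. The iterated limit thus picks out the least term of $g$. Taking $\Phi$ into account, the exponent of $z_1$ in $f_J$ is $h_{2,1}-L/2$. Consecutive exponents differ by
\[
\tfrac t2-\kappa+\{\kappa(c_{j+1}-c_j)\}=w(r_{j-1},r_j,r_{j+1}).
\]
After rescaling $f_J$ we obtain the stated limit.

(ii) By the proof of (i), $\Pc:\Ft_n\to\F_n$ is onto. By the first consequence, every element of $\F_n$ then begins a tower in $\Pc\Tt$. In a fixed degree, $\F_n$ vanishes for large $n$. So any homogeneous element of $\T$ is reduced to zero by subtracting finitely many such towers.

(iii) Let $p'=p+1$. For $P\in W_{n,l}$, Lemma \ref{lem:res} and \eqref{order} show that $f_P$ has no pole on $D_n$. Lemmas \ref{lem:reg} and \ref{lem:R2} then give $f_P\in\Ft_n$. By (H4) we obtain a map $M^{(p)}_{n,l}\to\F_n$ of degree $\Delta(n)$.

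By \eqref{old} and \eqref{new}, the two sides are free and have the same character up to this shift. In particular $M^{(p)}_{n,l}$ has rank $\dim\Omega_n^{(p)}$. The map is injective by \eqref{inj}, hence bijective. Finally, the hypergeometric tower which begins with $f_P$ lies in $\Tt$, by Lemma \ref{lem:reg} and Lemma \ref{lem:R2} applied to $\Delta_+f_n$. The subtraction argument of (ii) gives the last assertion. \qed

\section{Virasoro characters}

For $r,s\in\Z$ set
\[
\chi_{r,s}(q)=\frac1{(q)_\infty}\sum_{j\in\Z}\bigl(q^{h_{r+2pj,s}}-q^{h_{-r+2pj,s}}\bigr).
\]
For $0<r<p$ and $0<s<p'$, this is the trace of $q^{L_0}$ on the irreducible module $(r,s)$ of the minimal series $(p,p')$. For $0<s<p'$ we also use the finitization
\[
\chi_{1,s}(q;L)=\sum_{\pm}\ \sum_{s'\in\pm s+2p'\Z}\pm\,q^{h_{1,s'}}\qbin{L}{(L+1-s')/2}.
\]
It vanishes unless $s\equiv L+1\bmod2$. It tends to $\chi_{1,s}(q)$ as $L\to\infty$ with this parity.

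\begin{thm}\label{thm:vir}
Under the assumptions of Theorem \ref{thm:main}, the character of $\T$ is given by \eqref{vir}. In particular, $\ch\T=\chi_{m+1,1}(q)$ for $L=0$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:main} and \eqref{K},
\[
\ch\T=\sum_\pm\ \sum_{r\in\pm(m+1)+2p\Z}\pm\,q^{\kappa(r^2-1)/4}\sum_n\frac{q^{n^2/4-Ln/2}}{(q)_n}\qbin{n}{(n-r+1)/2}.
\]
We now follow the calculation made in \cite[\S6]{JMT} for $p'=p+1$. Lemma 6.2 there states that
\[
\sum_{k\ge0}\frac{(zq^{k+1};q)_\infty}{(q)_k}z^kq^{k(k-L)}=\sum_{k}\qbin Lk_{q^{-1}}z^k .
\]
Taking $z=q^{r-1}$, we find that the sum over $n$ equals
\[
\frac1{(q)_\infty}\sum_{s\in\Z}\qbin{L}{(L+1-s)/2}_{q^{-1}}q^{(r-1)^2/4-(r-1)(s-1)/2}.
\]
Adding $\kappa(r^2-1)/4$ to the last exponent gives $h_{r,s}-h_{1,s}$. Therefore
\[
\ch\T=\sum_{s\in\Z}\qbin{L}{(L+1-s)/2}_{q^{-1}}q^{-h_{1,s}}\chi_{m+1,s}(q).
\]
The series $\chi_{m+1,s}$ is odd and $2p'$-periodic in $s$. Collecting terms gives \eqref{vir}.
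\end{proof}

\appendix
\section{The functions $\phi$ and $\zeta$}\label{app}

Let $S_2$ and $S_3$ be the double and triple sine functions with periods $(2\pi,\xi\pi)$ and $(2\pi,2\pi,\xi\pi)$. As in \cite{JMT}, we use
\[
\phi(\alpha)=\frac{e^{(1-\kappa)\alpha/2}}{S_2(2\pi-i\alpha)S_2(i\alpha-\pi)},\qquad
\zeta(\theta)=\frac{S_3(2\pi-i\theta)S_3(i\theta)}{S_3(3\pi-i\theta)S_3(\pi+i\theta)}.
\]
The facts below follow from the divisors, difference equations and integral representations of $S_2$ and $S_3$; see \cite{JM}.

The poles of $\phi$ lie in $-2\pi i-i\Lambda$ and $-\pi i+i\Lambda$. Those of $\phi(\alpha)/(e^{2\kappa\alpha}-1)$ lie in $-i\Lambda$ and $-\pi i+i\Lambda$. They are simple for generic $\xi$. For real $\xi$, the function $\phi$ has constant argument on $\Im\alpha=-3\pi/2$.

We have $\zeta(\theta)=\zeta(-\theta-2\pi i)$. In the strip $-2\pi\le\Im\theta\le0$, the function $\zeta$ is holomorphic, and its only zeros are simple zeros at $0$ and $-2\pi i$.

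Up to nonzero constants, $\phi(\alpha)\sim e^{-\kappa\alpha}$ as $\Re\alpha\to+\infty$, and $\phi(\alpha)\sim e^\alpha$ as $\Re\alpha\to-\infty$. Likewise $\zeta(\theta)\sim e^{\pm(1+\kappa)\theta/4}$ as $\Re\theta\to\pm\infty$. These hold uniformly in horizontal strips and locally uniformly in $\xi\in U$.

Finally, with $a=e^{2\kappa\alpha}$,
\begin{align}
&\phi(\alpha-2\pi i)=\frac{\omega a-1}{a-1}\,\phi(\alpha),\label{id1}\\
&\phi(\alpha)\phi(\alpha-\pi i)=\frac{c(\xi)}{(1-e^{-2\alpha})(\omega a-1)},\label{id2}\\
&\zeta(-\theta)\zeta(-\theta-\pi i)\phi(\theta-2\pi i)=e^{(1-\kappa)(\theta-2\pi i)/2}.\label{id3}
\end{align}
Here $c(\xi)$ is a nonzero multiple of an exponential in $\kappa$.

\end{document}
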